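# Transport by slow atoms near a narrow p-wave resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the BCS side of a p-wave resonance, a spin-polarized Fermi gas has a narrow quasi-bound state at energy $E_b$. Its shear viscosity and thermal conductivity have so far been computed with one or two basis modes. Here we determine both from the untruncated linearized Boltzmann equation for $E_b\gg T$, by proving matching upper and lower bounds. The result holds at any fixed fugacity and for any ratio of resonant to off-resonant scattering. When the resonance dominates, nearly motionless atoms carry the currents and both coefficients grow as $e^{2E_b/T}$, whereas every fixed polynomial basis gives $e^{E_b/T}$. The Prandtl number of the nondegenerate gas is then $17\pi^2T/(200E_b)$. It therefore has no positive lower bound, although the two-mode approximation never falls below $4/11$. We also obtain the full crossover to weak coupling.

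## I. Introduction

Identical fermions at low temperature collide in the p-wave channel, and Feshbach resonances in $^{40}$K and $^6$Li make this interaction tunable [1]. The centrifugal barrier makes these resonances narrow. When the scattering volume $v$ is negative, the dimer survives in the continuum as a long-lived state of energy $E_b>0$ [2].

Maki and Enss [3] computed the shear viscosity $\eta$ and thermal conductivity $\kappa$ of this gas from kinetic theory. With two basis modes they found interaction-independent high-temperature Prandtl numbers, $0.662$ at resonance and $0.600$ at weak coupling. With one mode, the relaxation time approximation (RTA), they found a dip in $\eta$ near $T\approx0.2E_b$. Resonance dips had also been found for a delta-shell gas in the first two Chapman–Enskog approximations [4].

A finite basis gives only lower bounds on $\eta$ and $\kappa$ [5, 6]. For s-wave contact interactions these bounds are good. The RTA is off by at most $2.5\%$ at high temperature [7], and by up to $25\%$ in the weakly interacting degenerate gas [8]. Whether they are good for a narrow resonance has, to our knowledge, not been settled.

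In this work we show that they fail by an unbounded factor on the cold side of the dip, and we find the exact asymptotic behavior there. The general idea that the most weakly scattered particles can dominate transport is old. It appears in the Lorentz gas [5] and in phonon heat conduction [9]. To prove it here we need upper bounds on the transport coefficients. A general approach to such bounds was given in Ref. [10], and explicit spectral gap estimates are known for kernels bounded below at large relative speed [11]. Our main tool is an estimate that uses collisions at a *single* relative speed.

Sections II and III set out the scattering problem and the kinetic theory. Section IV states the main result, and Secs. V and VI apply it to the viscosity dip and the Prandtl number. We conclude in Sec. VII. The derivations are in the appendices.

## II. Two-Body Scattering near the Quasi-Bound State

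We use the model of Ref. [3], with $\hbar=m=k_B=1$. The phase shift obeys $k^3\cot\delta=-1/v-Rk^2$, where $R$ is the effective range parameter and $E_b=-1/(vR)$. From now on momenta are in units of $\sqrt T$, the collision energy is $\epsilon=k^2$, and
$$
b=E_b/T,\qquad \rho=R/\sqrt T\ge1 .
$$
The angular distribution is $3\cos^2\theta$ and the total cross section is $24\pi\lambda/(k^2T)$, where
$$
\lambda(\epsilon)=\sin^2\delta=\frac{\epsilon^3}{\rho^2(\epsilon-b)^2+\epsilon^3}. \tag{1}
$$
The transition rate written in Ref. [3] corresponds to twice this cross section. That convention halves both $\eta$ and $\kappa$ and changes none of the ratios below.

We write $A\simeq B$ for $A/B\to1$. The resonance has half-width $\gamma=b^{3/2}/\rho$. If $b\gamma\to0$, the window $W=\{|\epsilon-b|\le1/b\}$ carries the weight $\int_W\lambda\,d\epsilon\simeq\pi\gamma$. At fixed $\epsilon$ and large $b$ there remains the off-resonant scattering $\lambda\simeq\epsilon^3/(\rho^2b^2)=v^2T^3\epsilon^3$.

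The T-matrix of Ref. [3] also contains a many-body term. Appendix A shows that it changes $\eta$ and $\kappa$ by a factor $1+O(1/b)$. Our results for $b\to\infty$ therefore hold with or without it.

## III. Kinetic Theory

Let $z$ be the fugacity, $f_p$ the Fermi function, and $\bar f_p=1-f_p=(1+ze^{-p^2/2})^{-1}$. Setting $z=0$ below gives the nondegenerate limit.

A collision has four momenta, which we call its legs:
$$
\mathbf p,\mathbf q=\mathbf P\pm k\mathbf n,\qquad \mathbf p',\mathbf q'=\mathbf P\pm k\mathbf n' .
$$
Here $\mathbf n,\mathbf n'$ are unit vectors, with normalized measures $dn,dn'$. The equilibrium collision rate is proportional to
$$
d\mu=\lambda(\epsilon)\,e^{-\epsilon-P^2}\,\Pi\;3(\mathbf n\cdot\mathbf n')^2\,d\epsilon\,d^3P\,dn\,dn', \tag{2}
$$
where $\Pi=\bar f_p\bar f_q\bar f_{p'}\bar f_{q'}$ lies between $(1+z)^{-4}$ and $1$. The measure is invariant under $\mathbf n\to-\mathbf n$ and $\mathbf n\leftrightarrow\mathbf n'$, so the four legs are equivalent.

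For a perturbation $\phi$, put $\Delta\phi=\phi(\mathbf p)+\phi(\mathbf q)-\phi(\mathbf p')-\phi(\mathbf q')$ and
$$
D[\phi]=\frac14\int|\Delta\phi|^2d\mu,\qquad S[\phi]=\int d^3p\,e^{-p^2/2}\bar f_p^2\,s\,\phi . \tag{3}
$$
The currents are $s_\eta=p_xp_y$ and $s_\kappa=p_x(p^2/2-w)$. Here $w$ is the ideal-gas enthalpy per particle in units of $T$, equal to $5/2$ at $z=0$.

The variational form of the linearized Boltzmann equation [6] reads
$$
\eta=\frac{T^{3/2}X_\eta}{768\pi^2},\qquad \kappa=\frac{T^{3/2}X_\kappa}{768\pi^2},\qquad
X=\sup_\phi\,(2S-D)=\sup_\phi\frac{S^2}{D}. \tag{4}
$$
The supremum runs over all measurable, polynomially bounded $\phi$. The constant follows from $d^3p\,d^3q\,(2k)\,24\pi\lambda/k^2=768\pi^2\lambda\,d\epsilon\,d^3P\,dn$, and the powers of $z/(2\pi)^3$ cancel in $S^2/D$. The RTA is the choice $\phi\propto s$.

By rotational invariance it suffices to take $\phi=h(p)p_xp_y$ or $\phi=u(p)p_x$. For upper bounds we sum over Cartesian components and use the fields
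$$
\phi=h(p)\,(\mathbf p\mathbf p-\tfrac13p^2\mathbb 1)\qquad\text{or}\qquad\phi=u(p)\,\mathbf p . \tag{5}
$$
This multiplies $S$, $D$ and all other invariant quadratic integrals by the same factor, $10$ or $3$. Subtracting a multiple of $\mathbf p$ from the vector field changes neither $D$ nor $S_\kappa$.

## IV. Shear Viscosity and Thermal Conductivity on the BCS Side

The mechanism is kinematic. The cheapest resonant collision involves two atoms of momenta $\pm\sqrt b\,\mathbf n$ and costs the energy $E_b$. This fixes the mean collision rate. An atom at rest, however, needs a partner of momentum
$$
g=2\sqrt b ,
$$
which costs $2E_b$. Slow atoms therefore collide much less often than the mean rate suggests.

For an atom at rest, the ratio of off-resonant to resonant collisions is asymptotically
$$
\Lambda=\frac{I_z\,e^{2b}}{\pi\rho\,b^{7/2}}, \tag{6}
$$
where
$$
I_z=\int_0^\infty\! d\epsilon\int_{-1}^1\!dx\,\frac{\tfrac32x^2\,\epsilon^3e^{-2\epsilon}}{(1+ze^{-2\epsilon})(1+ze^{-\epsilon(1-x)})(1+ze^{-\epsilon(1+x)})},\qquad I_0=\frac38 .
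$$
We also define
$$
F_j(\Lambda)=\int_0^\infty\frac{x^j\,dx}{\Lambda+\sinh x/x},\qquad F_4(0)=\frac{\pi^6}{4},\quad F_6(0)=\frac{17\pi^8}{16}. \tag{7}
$$
Finally, let $D^{\rm w}$ be the weak-coupling form, obtained by replacing $\lambda$ with $\epsilon^3$ in Eq. (2). Let $X^{\rm w}(p_0)$ be the supremum of $2S-D^{\rm w}$ over functions that vanish for $p>p_0$.

**Theorem.** *Fix $z\ge0$. Let $b\to\infty$, with $\rho\ge1$ varying so that $\ln(1+\Lambda)/g\to p_0\in[0,\infty]$.*

*(a) If $p_0=0$, then*
$$
\eta\simeq\frac{RT\,e^{2b}\,F_6(\Lambda)}{368640\,\pi^2(1+z)^3\,b^5},\qquad
\kappa\simeq\frac{RT\,w^2e^{2b}\,F_4(\Lambda)}{18432\,\pi^2(1+z)^3\,b^4}. \tag{8}
$$

*(b) If $p_0>0$, then $0<X^{\rm w}(p_0)<\infty$ and*
$$
\eta\simeq\frac{X^{\rm w}_\eta(p_0)}{768\pi^2v^2T^{3/2}},\qquad
\kappa\simeq\frac{X^{\rm w}_\kappa(p_0)}{768\pi^2v^2T^{3/2}} . \tag{9}
$$

The proof is given in Appendices B–D. Every sequence with $b\to\infty$ has a subsequence of one of these two kinds, so the theorem covers the whole region $E_b\gg T$.

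For bounded $\Lambda$, the currents are carried by atoms with $p\sim1/g$, far below the thermal momentum. As $\Lambda$ grows, this region widens to a ball of radius $\ln\Lambda/g$. The resonance holds the atoms outside the ball in equilibrium, and off-resonant collisions limit the current inside it. The usual weak-coupling theory is the case $p_0=\infty$, that is,
$$
2E_b/T-\ln(R/\sqrt T)\gg\sqrt{E_b/T}. \tag{10}
$$

## V. The Cold Side of the Viscosity Minimum

For $z=0$ the RTA gives $X_\eta=100\pi^{3/2}/\Omega$, with $\Omega=\int\lambda\,\epsilon^2e^{-\epsilon}d\epsilon$. When $\Lambda\to0$, Eq. (8) therefore implies
$$
\frac{\eta}{\eta_{\rm RTA}}\simeq\frac{17\pi^{15/2}}{768000}\,\frac{e^{b}}{b^{3/2}}\approx0.118\,\frac{e^b}{b^{3/2}} . \tag{11}
$$

No fixed number of additional modes repairs this. Put $b=x\ln\rho$ with $x>0$ fixed, and let $\rho\to\infty$. The theorem and the last paragraph of Appendix B give, for both coefficients,
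$$
X=\rho^{\min(1+2x,\,2)+o(1)},\qquad X_{\rm poly}=\rho^{\min(1+x,\,2)+o(1)} . \tag{12}
$$
Here $X_{\rm poly}$ is the result of any fixed polynomial basis containing $s$. At $x=1/2$ the truncation misses a factor $\rho^{1/2+o(1)}$. Measured in $E_b/T$, the cold side of the dip is half as wide as any such truncation predicts.

The dip itself is real. At fixed $b>0$ and $z=0$, Appendix B gives the upper bound $\eta\le C(b)RT$ as $\rho\to\infty$. This is linear in $R$, whereas the viscosity at resonance is at least of order $R^2\sqrt T$ [3].

The discrepancy is already large at moderate $b$. For $z=0$ and $b=10$, Appendix E proves
$$
\eta>72\,\eta_{\rm RTA}\quad(\rho\to\infty),\qquad\eta>11\,\eta_{\rm RTA}\quad(\rho=10^3). \tag{13}
$$
In the first case the asymptotic formula (11) gives $83$, while the two-mode matrices of Ref. [3] give $4.3$.

## VI. Prandtl Number

The Prandtl number is $\Pr=c_p\eta/\kappa$. We use the ideal-gas heat capacity per particle $c_p$, since molecules are exponentially rare for $b\gg1$.

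At $z=0$, the two-mode matrices in Appendix B of Ref. [3] give
$$
\Pr{}^{(2)}=\frac23\,\frac{1+y^2/(V+77/6)}{1+y^2/(V+7)}\ \ge\ \frac4{11}. \tag{14}
$$
Here $y$ and $V$ are the mean and variance of $\epsilon-7/2$ under the weight $\lambda\epsilon^2e^{-\epsilon}$.

The exact solution violates this bound. In regime (a), Eq. (8) gives
$$
\Pr\simeq\frac{c_p}{20w^2b}\,\frac{F_6(\Lambda)}{F_4(\Lambda)} . \tag{15}
$$
For $z=0$ and $\Lambda\to0$ this is
$$
\Pr\simeq\frac{17\pi^2}{200}\,\frac{T}{E_b}. \tag{16}
$$
The ratio vanishes because a slow atom carries a heat current $-wp_x$, linear in its momentum, but only a quadratic stress $p_xp_y$.

In regime (b), $\Pr$ tends to $c_pX^{\rm w}_\eta(p_0)/X^{\rm w}_\kappa(p_0)$. The interaction-independent weak-coupling number, approximated by $0.600$ in Ref. [3], is the member $p_0=\infty$ of this family.

We can also find how small $\Pr$ becomes at a given effective range. For any sufficiently large fixed $b_0$, as $\rho\to\infty$,
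$$
\inf_{b\ge b_0}\Pr\simeq\frac{17\pi^2c_p}{40\,w^2\ln\rho}, \tag{17}
$$
which equals $17\pi^2/(100\ln\rho)$ at $z=0$.

The choice $b=\frac12\ln\rho$ has $\Lambda\to0$ and attains this value. For the converse, pass to a subsequence of one of three kinds:

- If $b$ is bounded, the RTA gives $X_\eta\ge c\rho$ and Appendix B gives $X_\kappa\le C\rho$. So $\Pr$ stays away from zero.
- In regime (b), $\Pr$ has a positive limit.
- In regime (a), $2b\le(1+o(1))\ln\rho$. The ratio $F_6/F_4$ increases with $\Lambda$, because raising $\Lambda$ multiplies the integrand of Eq. (7) by an increasing function of $x$. Equation (15) then gives the lower bound.

## VII. Conclusions

We have determined the viscosity and thermal conductivity of the p-wave Boltzmann equation throughout the region $E_b\gg T$, at any fixed fugacity. Where the resonance dominates, the activation energy is $2E_b$, twice the value given by any fixed polynomial truncation. Between the resonant and weak-coupling limits of Ref. [3], the Prandtl number takes values that vanish as $1/\ln(R/\sqrt T)$.

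These are statements about the two-body kinetic equation at zero frequency, and three-body losses are not included. Observing them requires flows that are slow compared with the collision rate of the slow atoms. We have not bounded the corrections to Eq. (8) or located the minimum of $\eta$ exactly. Numerical work on those questions should use basis functions concentrated near $p=0$.

## Appendix A: Bound on the Many-Body Contribution

In our units, the on-shell inverse T-matrix of Ref. [3] is proportional to $\rho(\epsilon-b)+i\epsilon^{3/2}+A$. By Eq. (A.1) of that paper,
$$
A\propto\int d^3x\,\frac{G(\mathbf x)}{\epsilon-|\mathbf x+\mathbf P|^2+i0}
=-\int d^3y\,\hat G(\mathbf y)\,\frac{e^{i\mathbf P\cdot\mathbf y+iky}}{4\pi y}.
$$
Here $G=x_\perp^2f_x$, with $x_\perp$ measured transverse to $\mathbf P$. Since $G$ is a Schwartz function, $|A|\le C(z)$ for all $\epsilon$ and $\mathbf P$.

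For $b\ge2$ we have $|\rho(\epsilon-b)+i\epsilon^{3/2}|\ge b/2$, as one sees by treating $\epsilon\le b/2$ and $\epsilon>b/2$ separately. Including $A$ thus multiplies $d\mu$ by $1+O(1/b)$ uniformly. By Eq. (4), the same holds for $X$.

## Appendix B: Collisions at a Single Energy

Below, $c$ and $C$ denote positive constants that may depend on $z$. Define
$$
D_k[\phi]=\int d^3P\,e^{-P^2}\int dn\,dn'\,3(\mathbf n\cdot\mathbf n')^2|\Delta\phi|^2 ,
$$
so that $D\ge c\int\lambda e^{-\epsilon}D_k\,d\epsilon$.

**Lemma.** *Let $k\ge3$ and let $\phi$ be a field of the form (5). There is a number $a$ such that*
$$
D_k[\phi]\ge c\int d^3p\;\frac{e^{-(p-k)^2}}{(k+p)^{16}}\;|\phi-a\mathbf p|^2 . \tag{B1}
$$
*The constant $c$ is absolute, and the term $a\mathbf p$ is absent for the tensor field.*

*Proof.* Let $\Phi=\phi(\mathbf p)+\phi(\mathbf q)$, and let $\bar\Phi(\mathbf P)$ be its average over $\mathbf n$. The kernel $3(\mathbf n\cdot\mathbf n')^2=1+2P_2(\mathbf n\cdot\mathbf n')$ has eigenvalue $1$ on constants, $2/5$ on spherical harmonics of degree two, and $0$ otherwise. Hence
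$$
D_k\ge\frac65\int d^3P\,dn\,e^{-P^2}|\Phi-\bar\Phi|^2. \tag{B2}
$$
Let $\alpha$ be the angle between $\mathbf p$ and $\mathbf n$. Then $|\mathbf p\times\mathbf q|=2|\mathbf p\times\mathbf P|=2kp\sin\alpha$. Also, $q$ and $k+P$ are at most $2(k+p)$.

*Tensor field.* By axial symmetry, $\bar\Phi\propto\mathbf P\mathbf P-\frac13P^2\mathbb 1$. In the plane of $\mathbf p$ and $\mathbf q$ choose unit vectors $\mathbf e_1\perp\mathbf q$ and $\mathbf e_2\perp\mathbf P$, and let $\mathbf e_3$ be the unit normal. The tensor
$$
E=\tfrac12(\mathbf e_1\mathbf e_2+\mathbf e_2\mathbf e_1)-(\mathbf e_1\cdot\mathbf e_2)\,\mathbf e_3\mathbf e_3
$$
is traceless, has $|E|^2\le2$, and is orthogonal to $\phi(\mathbf q)$ and $\bar\Phi$. Moreover $|E:\mathbf p\mathbf p|=2k^2p^2\sin^2\alpha/(Pq)$. Since $|\phi|^2=\frac23h^2p^4$, we get
$$
|\Phi-\bar\Phi|^2\ge\frac{3k^4\sin^4\alpha}{P^2q^2}\,|\phi(\mathbf p)|^2 . \tag{B3}
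$$

*Vector field.* Now $\bar\Phi=\bar u(P)(\mathbf p+\mathbf q)$ for some function $\bar u$. Projecting perpendicular to $\mathbf q$ gives
$$
|\Phi-\bar\Phi|^2\ge\Theta\,[u(p)-\bar u(P)]^2,\qquad\Theta=\frac{|\mathbf p\times\mathbf q|^2}{q^2}\le p^2 . \tag{B4}
$$
We must replace $\bar u$ by a constant. At fixed $P$ we have $dn=p\,dp/(2kP)$, and Heron's formula gives
$$
|\mathbf p\times\mathbf q|^2=(P+k+p)(P+k-p)(p+P-k)(p-P+k).
$$
For $P\ge1$ let $J(P)=[\,|P-k|+\frac12,\ P+k-\frac12\,]$. On this interval $\Theta\,dn\ge c\,(k+P)^{-4}dp$.

Put $e(P)^2=\int_{J(P)}[u-\bar u(P)]^2dp$. Let $\|\cdot\|$ be the $L^2$ norm on $P\ge1$ with weight $\omega=e^{-P^2}(k+P)^{-4}$. Equations (B2) and (B4) give $\|e\|^2\le CD_k$.

Let $a$ be the mean of $u$ over $[k-\frac12,k+\frac12]$, and put $F=|\bar u-a|$.

- For $1\le P\le2k-1$, this interval lies in $J(P)$, so $F(P)\le e(P)$.
- For $P>2k-1$, the interval $[P-1,P]$ lies in $J(P)\cap J(P-1)$, so $F(P)\le e(P)+e(P-1)+F(P-1)$.

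In the second range $\omega(P)\le\omega(P-1)/4$. Thus $\|F\|\le\frac32\|e\|+\frac12\|F\|$. The norm is finite by polynomial growth, so $\|F\|^2\le CD_k$.

Equation (B4) also gives $\Theta(u-a)^2\le2|\Phi-\bar\Phi|^2+2(k+P)^2F^2$. Multiply by $e^{-P^2}(k+P)^{-8}$ and integrate over $\mathbf n$ and over $\mathbf P$ with $P\ge1$. The right side is then at most $CD_k$.

*Both fields.* Changing variables from $\mathbf P$ to $\mathbf p$, we have in either case
$$
D_k\ge c\int d^3p\,\frac{|\phi-a\mathbf p|^2}{(k+p)^{10}}\int_{P\ge1}dn\,e^{-P^2}\sin^4\alpha .
$$
With $t=1-\cos\alpha$ we have $P^2=(p-k)^2+2kpt$. Keep only $\tau/2\le t\le\tau$, where $\tau=\min(1,1/kp)\ge(k+p)^{-2}$. There $1\le P^2\le(p-k)^2+2$ and $\sin^2\alpha\ge\tau/2$. The inner integral is therefore at least $c\tau^3e^{-(p-k)^2}$, which proves (B1). ∎

*Fixed $b$.* By Cauchy–Schwarz, (B1) implies $S^2\le C(k)D_k$, because $\int d^3p\,e^{-2kp}(k+p)^{16}|s|^2$ converges. Integrating over the resonance gives $X\le C\rho$ for bounded $b\ge10$ and $\rho\to\infty$. For the tensor field the restriction $P\ge1$ is unnecessary, and the proof works for all $k>0$ with a locally uniform constant. Hence $X_\eta\le C(b)\rho$ for every fixed $b>0$.

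*Polynomial bases.* If $\phi$ is a polynomial of degree at most $d$, (B1) controls its radial profile on $[k,k+1]$. By equivalence of norms on such polynomials, $S^2\le C_dk^{16+2d}D_k$. Hence $X_{\rm poly}\le b^{C_d}\rho e^b$ when $b\to\infty$ and $b\gamma\to0$. Also $X_{\rm poly}\le X$. Conversely, $\phi=s$ has $D\le b^C(e^{-b}/\rho+\rho^{-2})$. These three bounds give the second formula in Eq. (12).

## Appendix C: Derivation of Eq. (8)

Set $m_0=\pi\gamma e^{-2b}$, so that $m_0\Lambda=I_z/(\rho^2b^2)$. Whenever $p_0<\infty$, the width $\gamma$ is exponentially small. For each field $\phi$ there is then a $k_*$ with $k_*^2\in W$ and $D\ge c\gamma e^{-b}D_{k_*}$. The lemma gives
$$
D[\phi]\ge c\,m_0\int d^3p\,\frac{e^{p(2k_*-p)}}{(k_*+p)^{16}}\,|\phi-a\mathbf p|^2 . \tag{C1}
$$
Every $k$ in the window satisfies $2k=g+O(b^{-3/2})$.

Now let $p_0=0$ and define
$$
r_1=\frac{\ln(1+\Lambda)+\sqrt g}{g},\qquad r_2=\sqrt{r_1},
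$$
$$
B=\{p\le r_1\},\qquad Z=\{r_2\le p\le g-r_2\}.
$$
Then $r_1\ll r_2\ll1$, $gr_2\ge g^{3/4}$, and $e^{gr_1}=(1+\Lambda)e^{\sqrt g}$.

**1. The collision density of slow atoms.** The density of $\mu$ in one leg is
$$
m(p)=e^{-p^2}\int d\epsilon\,\lambda\,e^{-2\epsilon}\int dn\,dn'\,3(\mathbf n\cdot\mathbf n')^2e^{2k\mathbf p\cdot\mathbf n}\,\Pi .
$$
The other legs are $\mathbf q=\mathbf p-2k\mathbf n$ and $\mathbf p',\mathbf q'=\mathbf p-k(\mathbf n\mp\mathbf n')$. For $\mathbf p\in B$ we split the energy integral into three parts.

- For $\epsilon\in W$ and $\mathbf n'\neq\pm\mathbf n$, the other legs become large, so $\Pi\to1/(1+z)$. This part is asymptotic to $m_0\sinh(gp)/[(1+z)gp]$.
- For $\epsilon\le b/2$, the function $\rho^2b^2\lambda$ is at most $4\epsilon^3$ and tends to $\epsilon^3$. By dominated convergence, this part is asymptotic to $m_0\Lambda/(1+z)$.
- Elsewhere $\lambda\le b^2\epsilon^3/\rho^2$. This part is at most $\rho^{-2}e^{-b/2}=o(m_0\Lambda)$.

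Hence, uniformly in $B$,
$$
m(p)\simeq\frac{m_0}{1+z}\Big[\Lambda+\frac{\sinh gp}{gp}\Big]. \tag{C2}
$$

Let $G$ be the set of collisions with $\mathbf p\in B$ that satisfy one of the following:

- (i) $\epsilon\in W$ and $\mathbf p',\mathbf q'\in Z$;
- (ii) $\epsilon\le b/2$ and $\mathbf q,\mathbf p',\mathbf q'\in Z$.

For fixed $\mathbf n\cdot\mathbf n'\ne\pm1$, and fixed $\epsilon>0$ in case (ii), the conditions on the legs hold once $b$ is large. So $G$ carries a fraction $1-o(1)$ of $m(p)$, uniformly in $B$. In $G$, only the leg $\mathbf p$ lies in $B$.

**2. Lower bound.** Take $\phi=e^{-p^2/2}\bar f^2s/m$ in $B$ and zero outside. If $N\le4$ legs lie in $B$, then $|\Delta\phi|^2\le N\sum_{\rm legs}\phi^2$. By symmetry and step 1,
$$
D\le\int N\phi(\mathbf p)^2d\mu=(1+o(1))\int m\phi^2\,d^3p .
$$
Therefore
$$
X\ge(1-o(1))\,Y,\qquad Y=\int_Bd^3p\,\frac{e^{-p^2}\bar f^4s^2}{m}.
$$
Insert (C2) and put $x=gp$. The part of $F_j$ beyond $x=gr_1$ is $O(g^7e^{-\sqrt g}/(1+\Lambda))$, while $F_j\ge c/(1+\Lambda)$. Thus
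$$
Y_\eta\simeq\frac{4\pi F_6(\Lambda)}{15(1+z)^3m_0g^7},\qquad Y_\kappa\simeq\frac{4\pi w^2F_4(\Lambda)}{3(1+z)^3m_0g^5}. \tag{C3}
$$
With Eq. (4), these are the values in Eq. (8).

**3. Legs in $Z$ are negligible.** Take any field (5), and subtract $a\mathbf p$ so that $a=0$ in (C1). All estimates below are uniform in $\phi$. For large $b$, (C1) gives
$$
\int_Z|\phi|^2d^3p\le Ce^{-gr_2/2}D/m_0 . \tag{C4}
$$

For a set $H$ of collisions, write $\|\cdot\|_H$ for the $L^2(\mu)$ norm on $H$. Suppose that every collision in $H$ has either $\epsilon\le b/2$, or $\epsilon\in W$ and $P\ge k-4r_1$.

At fixed $\epsilon,\mathbf n,\mathbf n'$, each leg is a translate of $\mathbf P$. By Eq. (2), the density of $H$ in any leg is therefore at most $Cm_0(\Lambda+e^{4gr_1})\le Cm_0e^{4gr_1}$. If a leg $\boldsymbol\ell$ lies in $Z$ throughout $H$, then (C4) and $r_1\ll r_2$ give
$$
\|\phi(\boldsymbol\ell)\|_H=o(\sqrt D). \tag{C5}
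$$
This covers the legs $\mathbf p',\mathbf q'$ in $G$, and the leg $\mathbf q$ in case (ii).

**4. The fast partner is negligible.** In case (i), $|q-g|\le2r_1$. We control $\phi(\mathbf q)$ through collisions of the same atom with thermal partners. Let
$$
G'=\{\epsilon\in W,\ \ |q-g|\le2r_1,\ \ 1\le p\le2,\ \ |\mathbf n\cdot\mathbf n'|\le\tfrac12\}.
$$
Here $P\ge q-k\ge k-3r_1$, and $k-2\le p',q'\le\sqrt3k+2$. So (C5) applies to $\mathbf p$, $\mathbf p'$ and $\mathbf q'$. Since $\|\Delta\phi\|_{G'}\le2\sqrt D$, the triangle inequality gives $\|\phi(\mathbf q)\|_{G'}\le(2+o(1))\sqrt D$.

At fixed $\mathbf q$ and $\epsilon$, we have $dn=d(p^2)/(8kq)$ and $e^{-\epsilon-P^2}=e^{-(p^2+q^2)/2}$. Case (i) uses only $p^2\le r_1^2$, whereas all of $1\le p^2\le4$ is available in $G'$. The density in $\mathbf q$ of case (i) is thus at most $Cr_1^2$ times that of $G'$. Hence $\|\phi(\mathbf q)\|_G=o(\sqrt D)$.

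**5. Upper bound.** The symmetries of $\mu$ map $G$ to four disjoint sets, according to which leg lies in $B$. So $\|\Delta\phi\|_G^2\le D$. Steps 3 and 4 give $\|\phi(\mathbf p)\|_G\le(1+o(1))\sqrt D$, and step 1 then gives
$$
\int_Bm|\phi|^2d^3p\le(1+o(1))D .
$$
By Cauchy–Schwarz, the contribution of $B$ to $S$ is at most $(1+o(1))\sqrt{YD}$.

By (C1), the square of the remaining contribution is at most
$$
\frac{CD}{m_0}\int_{p>r_1}d^3p\,e^{-2k_*p}(k_*+p)^{16}|s|^2\le\frac{CD\,g^{16}e^{-\sqrt g}}{m_0(1+\Lambda)}=o(YD).
$$
Therefore $X\le(1+o(1))Y$. ∎

## Appendix D: Derivation of Eq. (9)

Put $\hat D=\rho^2b^2D$. Since $\rho^2b^2=1/(v^2T^3)$, we must show that $\sup(2S-\hat D)\to X^{\rm w}(p_0)$.

The weak-coupling measure is
$$
d\mu^{\rm w}\propto|\mathbf p-\mathbf q|^5e^{-(p^2+q^2)/2}\,\Pi\,(\mathbf n\cdot\mathbf n')^2\,d^3p\,d^3q\,dn' . \tag{D1}
$$
Its one-leg density $m^{\rm w}$ is comparable to $(1+p)^5e^{-p^2/2}$. We have $D^{\rm w}\le4\int m^{\rm w}|\phi|^2$, so both $D^{\rm w}$ and $S$ are continuous on $L^2(m^{\rm w})$. Hence $X^{\rm w}(p_0)$ is unchanged if we use all of $L^2(m^{\rm w})$ on the ball, or only bounded functions supported in smaller balls. It is positive, as one sees by taking $\phi\propto s$ on a small ball.

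**1. Lower bound.** Let $\phi$ be bounded and supported in $p\le r<p_0$. The part $\epsilon\le b/2$ of $\hat D$ tends to $D^{\rm w}$ by dominated convergence. The rest is at most
$$
C_\phi\,\rho^2b^2\int_{b/2}^\infty\lambda\,e^{-2\epsilon+2kr}d\epsilon .
$$
For $|\epsilon-b|>1$ we have $\rho^2b^2\lambda\le b^2\epsilon^3$, so this range contributes $o(1)$. For $|\epsilon-b|\le1$ we have $\int\lambda\,d\epsilon\le C\gamma$, so it contributes $O(e^{gr}/\Lambda)=o(1)$. Thus $\hat D[\phi]\to D^{\rm w}[\phi]$, which gives the lower bound.

**2. Compactness.** Apply the lemma at a suitable $k\in[3,4]$. After subtracting $a\mathbf p$, it gives
$$
\|\phi\|_{\mathcal H}^2:=\int d^3p\,e^{-p^2+5p}|\phi|^2\le C\hat D[\phi].
$$
The same holds with $D^{\rm w}$ in place of $\hat D$. The functional $S$ is bounded on $\mathcal H$, so $X^{\rm w}$ is finite.

Near-maximizers $\phi_b$ satisfy $\hat D\le2S\le C\hat D^{1/2}$. They therefore have bounded $\hat D$ and bounded $\mathcal H$ norm. Along a subsequence they converge weakly to some $\phi$, and $S[\phi_b]\to S[\phi]$.

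For each $K$, $\hat D$ is at least $1-o(1)$ times the part $\epsilon\le K$ of $D^{\rm w}$. That part is convex, and it is lower semicontinuous on $\mathcal H$ by Fatou's lemma. It is therefore weakly lower semicontinuous. Letting $K\to\infty$ gives
$$
\limsup\,(2S-\hat D)[\phi_b]\le(2S-D^{\rm w})[\phi],
$$
and in particular $D^{\rm w}[\phi]<\infty$. It remains to show that $\phi$ is admissible for $X^{\rm w}(p_0)$.

**3. Finite $p_0$.** Here $\rho^2b^2m_0=I_z/\Lambda=e^{-gp_0+o(g)}$. On any annulus $p_0+\delta\le p\le K$, (C1) gives $\int|\phi_b-a_b\mathbf p|^2\le e^{-\delta g+o(g)}$ for suitable numbers $a_b$. So $\phi$ is a multiple of $\mathbf p$ for $p>p_0$, or zero there in the tensor case. After subtracting that multiple, $\phi$ is square integrable and supported in the ball.

**4. Infinite $p_0$.** We show that $N(K)=\int_{p\le K}m^{\rm w}|\phi|^2$ is bounded in $K$. Consider the collisions with $r\le p\le K$, $q\le1$ and $|\mathbf n\cdot\mathbf n'|\le\frac12$. By (D1), they carry a fraction at least $c$ of $m^{\rm w}(p)$, with $c$ independent of $r$ and $K$.

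For large $r$, both $p'$ and $q'$ lie between $r/3$ and $K$. By (D1), the probability that the partner of a given leg exceeds $r/3$ is at most some $\theta(r)$, uniformly in that leg, and $\theta(r)\to0$ as $r\to\infty$. Writing $\phi(\mathbf p)=\Delta\phi-\phi(\mathbf q)+\phi(\mathbf p')+\phi(\mathbf q')$, we obtain
$$
c\,[N(K)-N(r)]\le4\,[\,4D^{\rm w}+N(1)+2\theta(r)N(K)\,].
$$
Choose $r$ so that $8\theta(r)\le c/2$. Then $N(K)$ is bounded, and $\phi\in L^2(m^{\rm w})$. ∎

## Appendix E: A Gaussian Trial Function

Let $z=0$ and $\phi=p_xp_ye^{-(\xi-1)p^2/2}$ with $\xi\ge1$. Then $S=(2\pi)^{3/2}\xi^{-7/2}$. The angular kernel is positive semidefinite, so
$$
D\le\int[\phi(\mathbf p)^2+\phi(\mathbf p)\phi(\mathbf q)]\,d\mu=\frac{\pi^{3/2}}{15\,\xi^{7/2}}\int\lambda\,U_\xi\,d\epsilon ,
$$
where the Gaussian integrals over $\mathbf P$ give
$$
U_\xi=e^{-2\epsilon+\epsilon/\xi}Q(\epsilon/\xi)+e^{-\xi\epsilon}Q(-\xi\epsilon),\qquad Q(t)=t^2+5t+\tfrac{15}4 .
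$$
For all $b$ and $\rho$ we therefore have
$$
\frac{\eta}{\eta_{\rm RTA}}\ge\frac{6}{5\,\xi^{7/2}}\,\frac{\Omega}{\int\lambda\,U_\xi\,d\epsilon}. \tag{E1}
$$

For $b=10$ and $\rho\to\infty$, both integrals concentrate at $\epsilon=10$. With $\xi=5$ the second term of $U_\xi$ is negligible, and the bound is $120e^8/(17.75\cdot5^{7/2})\approx72.1$.

For $b=10$ and $\rho=10^3$, take $\xi=3$ and use $Q(-3\epsilon)\le9\epsilon^2+15/4$.

- For $\epsilon\le8.9$, convexity of $-\ln(1-\epsilon/10)$ gives $\lambda\le10^{-8}\epsilon^3e^{\epsilon/2}$. Extending the integral to infinity, this range contributes less than $4.1\times10^{-7}$ to $\int\lambda U_3$.
- For $\epsilon\ge8.9$, we have $U_3\le9.2\times10^{-4}\,\epsilon^2e^{-\epsilon}$.
- For $|\epsilon-10|\le0.2$, we have $\epsilon^2e^{-\epsilon}\ge3.8\times10^{-3}$ and $\lambda\ge900/[10^6(\epsilon-10)^2+900]$. Hence $\Omega\ge3.2\times10^{-4}$.

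Together these give $\int\lambda U_3\,d\epsilon\le2.21\times10^{-3}\,\Omega$, so the bound (E1) exceeds $11$.
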